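\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Ap}{\mathcal A^{+}}
\newcommand{\Bp}{\mathcal B^{+}}
\newcommand{\App}{\mathcal A^{++}}
\newcommand{\Bpp}{\mathcal B^{++}}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbin{\sigma}}
\newcommand{\sg}[1]{\mathbin{\sigma_{#1}}}
\newcommand{\ka}[1]{\mathbin{\mathfrak m_{#1}}}
\newcommand{\cm}[1]{\mathbin{\mathsf m_{#1}}}
\newcommand{\Com}{\operatorname{Com}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Maps preserving Kubo-Ando means]{Arbitrary maps on positive cones in operator algebras preserving Kubo-Ando means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma$ be any Kubo-Ando mean other than a weighted geometric mean. We determine all maps between the positive definite cones of unital $C^*$-algebras which preserve $\sigma$, assuming neither continuity, nor injectivity, nor surjectivity. All such maps turn out to be continuous, a conclusion which fails for every weighted geometric mean. For power means we also describe the isomorphisms of the positive semidefinite cones of general $C^*$-algebras. In particular, two problems of Moln\'ar are solved.
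\end{abstract}

\maketitle

\section{Introduction and statements of the results}

Let $M$ be a mean of positive numbers. A function $\phi:]0,\infty[\to]0,\infty[$ is called $M$-affine if
\[
\phi(M(t,s))=M(\phi(t),\phi(s)),\quad t,s>0.
\]
For the arithmetic mean, the positivity of $\phi$ rules out irregular solutions. For the geometric mean, every additive function of the reals produces a solution. We are going to show that, among all operator means, the second kind of behavior occurs only for the weighted geometric means, and we solve the operator version of the equation in all other cases.

We first fix the terminology. Throughout, $\A,\B$ are unital $C^*$-algebras. The symbols $\A_s$, $\Ap$, $\App$ stand for the sets of self-adjoint, positive, and positive invertible elements of $\A$, and $A<B$ means $B-A\in\App$. By $\Com(\A)$ we denote the closed ideal generated by the commutators $[X,Y]=XY-YX$. A Jordan *-homomorphism is a linear map, possibly nonunital or zero, which preserves adjoints and squares. A bijective one is a Jordan *-isomorphism.

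By the theory of Kubo and Ando \cite{KA}, operator means $\sigma$ correspond to operator monotone functions $f:]0,\infty[\to]0,\infty[$ with $f(1)=1$ through the formula
\begin{equation}\label{E:KA}
A\s B=A^{1/2}f(A^{-1/2}BA^{-1/2})A^{1/2},\quad A,B\in\App.
\end{equation}
Such a mean is monotone in both variables and has the transfer property $T(A\s B)T^*=(TAT^*)\s(TBT^*)$ for invertible $T$. The function $f$ is concave and real analytic. The functions $tf(1/t)$ and $1/f(1/t)$ represent means too, namely the transpose $(A,B)\mapsto B\s A$ and the adjoint $\sigma^*:(A,B)\mapsto(A^{-1}\s B^{-1})^{-1}$.

The \emph{weighted geometric means} are given by $f(t)=t^\alpha$, $0\le\alpha\le1$, so the two trivial means are among them. All other Kubo-Ando means will be called \emph{nongeometric}. The \emph{weighted power means} $\ka{p,\alpha}$ are given by
\begin{equation}\label{E:power}
f(t)=(1-\alpha+\alpha t^p)^{1/p},\qquad 0<\alpha<1,\quad 0<|p|\le1.
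\end{equation}
No exponent with $|p|>1$ yields a Kubo-Ando mean, since $f''(1)=\alpha(1-\alpha)(p-1)$ and taking the adjoint changes $p$ to $-p$. We write $\ka p$ for $\ka{p,1/2}$. The conventional power mean is $A\cm pB=((A^p+B^p)/2)^{1/p}$, $p\ne0$. A map $\phi:\App\to\Bpp$ \emph{preserves} $\sigma$ if
\[
\phi(A\s B)=\phi(A)\s\phi(B),\quad A,B\in\App.
\]

Our starting point is Theorem 2 of Moln\'ar's paper \cite{M20}. It states that the \emph{continuous bijections} preserving $\ka p$ are the maps $A\mapsto DJ(A)D$, where $D\in\Bpp$ and $J$ is a Jordan *-isomorphism. Moln\'ar asked whether continuity is needed in his results, and what becomes of his theorems on $B(H)^+$ in general $C^*$-algebras. The bijections preserving the arithmetic or the harmonic mean were already known without continuity \cite{M17}, and a class of symmetric means on $B(H)^+$ had been treated in \cite{M11}. Later work has dealt with surjections preserving the norm of a mean \cite{CH,DLMW} and with norm versions of the arithmetic and harmonic mean equations \cite{HO}. Less is known about nonbijective maps. Moln\'ar \cite{M21} proved that for $0<|p|<1$ every scalar valued preserver of $\ka p$ on a von Neumann algebra without type $I_1$ and $I_2$ summands is constant, and Simon and Virosztek \cite{SV} settled the type $I_2$ case. For numbers, Matkowski \cite{Mat} found those functions affine with respect to the logarithmic mean which are continuous at some point.

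Our first result says that no regularity assumption is needed.

\begin{theorem}\label{T:cont}
If $\sigma$ is a nongeometric Kubo-Ando mean, then every map $\phi:\App\to\Bpp$ preserving $\sigma$ is norm continuous.
\end{theorem}

The hypothesis on $\sigma$ is sharp. Given $\alpha\in[0,1]$, take a discontinuous $\mathbb Q(\alpha)$-linear bijection $a$ of $\R$. Write each positive definite $n\times n$ matrix as $e^xA$ with $\det A=1$. Then $e^xA\mapsto e^{a(x)}A$ is a discontinuous bijection preserving the mean represented by $t^\alpha$.

The next two theorems together list all preservers of all nongeometric means. The first one covers, for example, the logarithmic mean.

\begin{theorem}\label{T:gen}
Let $\sigma$ be a nongeometric Kubo-Ando mean which is not a weighted power mean. A map $\phi:\App\to\Bpp$ preserves $\sigma$ if and only if
\[
\phi(A)=D\bigl(J_1(A)+J_2(A^{-1})+I-J_1(I)-J_2(I)\bigr)D,\quad A\in\App,
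\]
where $D\in\Bpp$ and $J_1,J_2:\A\to\B$ are Jordan *-homomorphisms such that $J_1(I)J_2(I)=0$, and $J_2=0$ unless $\sigma=\sigma^*$.
\end{theorem}

The equality $\sigma=\sigma^*$ does occur, for instance when $f(t)=\sqrt{t(t+2)/(2t+1)}$, but never for a symmetric nongeometric mean. Power means admit further preservers.

\begin{theorem}\label{T:pow}
Let $0<|p|\le1$ and $0<\alpha<1$. A map $\phi:\App\to\Bpp$ preserves $\ka{p,\alpha}$ if and only if
\[
\phi(A)=D\bigl(L(A^p)+I-L(I)\bigr)^{1/p}D,\quad A\in\App,
\]
where $D\in\Bpp$ and $L:\A\to\B$ is a positive linear map with $L(I)\le I$ which, in case $|p|<1$, has the following property. For every irreducible representation $\pi$ of the $C^*$-algebra generated by $I$ and $L(\A)$,
\begin{itemize}
\item[(i)] if $\dim\pi>1$, then $\pi\circ L$ is a unital Jordan *-homomorphism;
\item[(ii)] if $\dim\pi=1$, then $\pi\circ L$ vanishes on $\Com(\A)$.
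\end{itemize}
\end{theorem}

Suppose that $|p|<1$ and that $\A$ has no characters, i.e., $\Com(\A)=\A$. Then $L$ is a Jordan *-homomorphism and $\phi(A)=D(L(A)+I-L(I))D$. In particular, nonconstant scalar valued preservers exist precisely when $\A$ has a character. This contains the results quoted from \cite{M21,SV}.

For bijections we obtain the following extension of \cite[Theorem 2]{M20}.

\begin{theorem}\label{T:bij}
Let $\sigma$ be a nongeometric Kubo-Ando mean. A bijection $\phi:\App\to\Bpp$ preserves $\sigma$ if and only if
\[
\phi(A)=D\bigl(PJ(A)+(I-P)J(A)^{-1}\bigr)D,\quad A\in\App,
\]
where $D\in\Bpp$, $J:\A\to\B$ is a Jordan *-isomorphism, $P$ is a central projection in $\B$, and $P=I$ unless $\sigma=\sigma^*$.
\end{theorem}

Theorem 3 in \cite{M20} says that a continuous bijection transforming $\cm p$ into $\ka p$, $0<|p|<1$, exists only between commutative algebras. The next statement, applied to the inverse map, removes continuity from that result as well.

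\begin{theorem}\label{T:mix}
Let $0<|p|<1$, $q\ne0$, and let $\phi:\App\to\Bpp$ satisfy
\[
\phi(A\ka pB)=\phi(A)\cm q\phi(B),\quad A,B\in\App.
\]
Then $\phi(A)=\phi(B)$ whenever $A-B\in\Com(\A)$. If $\phi$ is injective, then $\A$ is commutative. If $\phi$ is bijective, then so is $\B$.
\end{theorem}

We finish with positive semidefinite cones. A $C^*$-algebra need not contain the strong limits which define means of noninvertible operators, so we use the following intrinsic definition. For $A,B\in\Ap$, let $A\s B$ be the greatest lower bound in $\Ap$, if it exists, of the set
\[
\{A'\s B' : A'>A,\ B'>B\}.
\]
This set has the same lower bounds as the family $(A+\epsilon I)\s(B+\epsilon I)$, $\epsilon>0$. Hence in a von Neumann algebra we get the usual, everywhere defined mean. If $A$ or $B$ is invertible, the family converges in norm as $\epsilon\to0$, so $A\s B$ exists. For invertible $A$ it is given by \eqref{E:KA}, with $f$ extended continuously to $0$. As in \cite{M20}, we put $A\cm pB=(A^{|p|}\ka{\operatorname{sgn}p}B^{|p|})^{1/|p|}$ on $\Ap$. An \emph{isomorphism} from $(\Ap,\sigma)$ to $(\Bp,\tau)$ is a bijection $\phi$ such that, for all $A,B,C\in\Ap$, we have $C=A\s B$ if and only if $\phi(C)=\phi(A)\mathbin\tau\phi(B)$. The following result carries Theorems 4--6 of \cite{M20} from $B(H)$ to all unital $C^*$-algebras.

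\begin{theorem}\label{T:semi}
Let $0<|p|\le1$ and $0<\alpha<1$. Below, $D$ runs through $\Bpp$ and $J$ through the Jordan *-isomorphisms from $\A$ onto $\B$.
\begin{itemize}
\item[(i)] The isomorphisms from $(\Ap,\ka{p,\alpha})$ to $(\Bp,\ka{p,\alpha})$ are exactly the maps $A\mapsto DJ(A)D$.
\item[(ii)] The isomorphisms from $(\Ap,\cm p)$ to $(\Bp,\cm p)$ are exactly the maps $A\mapsto(DJ(A)^{|p|}D)^{1/|p|}$.
\item[(iii)] If $|p|<1$ and $(\Ap,\ka p)$ is isomorphic to $(\Bp,\cm p)$, then $\A$ and $\B$ are commutative.
\end{itemize}
\end{theorem}

\section{Proofs}

We start with a list of standard facts. If $J:\A\to\B$ is a Jordan *-homomorphism, then $J(XYX)=J(X)J(Y)J(X)$, the element $P=J(I)$ is a projection, and $J$ is a unital positive map into $P\B P$ which commutes with the continuous functional calculus of self-adjoint elements. So, as a map into $P\B P$, it preserves all Kubo-Ando means. By a theorem of Kadison \cite{Kad}, a unital linear bijection between $C^*$-algebras which is positive together with its inverse is a Jordan *-isomorphism. The Kleinecke--Shirokov theorem \cite{Kle} says that $[X,Y]$ is quasinilpotent if it commutes with $X$. A skew-adjoint quasinilpotent element is zero, and therefore
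\begin{equation}\label{E:KS}
X,Y\in\A_s,\quad[[X,Y],X]=0\quad\Longrightarrow\quad[X,Y]=0.
\end{equation}

For $A,B\in\App$, let $s(A,B)$ be the spectrum of $\log(A^{-1/2}BA^{-1/2})$, that is, the logarithm of the spectrum of $A^{-1}B$. We have $s(B,A)=-s(A,B)$, and $s(TAT^*,TBT^*)=s(A,B)$ for invertible $T$. The Thompson metric
\[
d(A,B)=\max\{|x|:x\in s(A,B)\}=\min\{r\ge0:e^{-r}A\le B\le e^rA\}
\]
induces the norm topology on $\App$. Monotonicity and homogeneity of $\sigma$ give
\begin{equation}\label{E:nonexp}
d(A\s B,A\s C)\le d(B,C).
\end{equation}

From now on $\sigma$ is nongeometric. Then $f(t)$ and $tf(1/t)$ are nonconstant, increasing, concave and analytic, so their derivatives are everywhere positive. For the real analytic function $F(x)=\log f(e^x)$ this means that $0<F'<1$ on $\R$. We have $F(0)=0$, and we set
\[
\alpha=F'(0)=f'(1),\qquad x*y=x+F(y-x)\quad(x,y\in\R).
\]
Let $\mathcal D$ be the smallest set of functions on $\R$ which contains $0$ and $\id$ and is closed under the pointwise operation $*$. Its members are real analytic, vanish at $0$, and satisfy
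\begin{equation}\label{E:der}
(g*h)'(0)=(1-\alpha)g'(0)+\alpha h'(0).
\end{equation}
Since $0*g=F\circ g$, the iterates $F^{\circ n}$ belong to $\mathcal D$. For $g\in\mathcal D$ define
\[
A\sg gB=A^{1/2}\exp\bigl(g(\log(A^{-1/2}BA^{-1/2}))\bigr)A^{1/2}.
\]
Then $A\sg0B=A$, $A\sg{\id}B=B$, and the transfer property gives $(A\sg gB)\s(A\sg hB)=A\sg{g*h}B$. Hence a map which preserves $\sigma$ preserves $\sigma_g$ for every $g\in\mathcal D$. Moreover,
\begin{equation}\label{E:spec}
s(A\sg gB,A\sg hB)=(h-g)(s(A,B)).
\end{equation}

Given a binary operation and a pair $(a,b)$, insert between any two neighbors their product and repeat this $n$ times. We call the resulting sequence of $2^n+1$ terms the $n$th \emph{subdivision} of $(a,b)$. For $R>0$ put
\[
\kappa(R)=\max_{|x|\le R}\max\{F'(x),1-F'(x)\}<1.
\]
If $d(A,B)\le R$, then by \eqref{E:spec} both $d(A,A\s B)$ and $d(A\s B,B)$ are at most $\kappa(R)d(A,B)$. Thus the $n$th subdivision $(A_i)$ of $(A,B)$ satisfies
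\begin{equation}\label{E:mesh}
d(A_i,A_{i+1})\le\kappa(R)^nR.
\end{equation}
The same estimate holds in $(\R,*)$, which is the case $\A=\mathbb C$.

The proof of Theorem \ref{T:cont} rests on the following lemma about real functions. The first paragraph of its proof is a smooth special case of Acz\'el's theorem on bisymmetric means \cite{Acz}.

\begin{lemma}\label{L:cross}
If $\sigma$ is not a weighted power mean, then there are distinct $g,h\in\mathcal D$ and a number $u>0$ with $g(u)=h(u)$.
\end{lemma}

\begin{proof}
Suppose that
\begin{equation}\label{E:bisym}
(x*y)*(z*w)=(x*z)*(y*w)
\end{equation}
holds on $\R^4$. Denote the common value by $\Phi$ and put $\rho=F'/(1-F')$. The partial derivatives of $\Phi$ are positive. The left side of \eqref{E:bisym} gives $\Phi_y/\Phi_x=\rho(y-x)$ and $\Phi_w/\Phi_z=\rho(w-z)$, while the right side gives $\Phi_z/\Phi_x=\rho(z-x)$ and $\Phi_w/\Phi_y=\rho(w-y)$. Computing $\Phi_w/\Phi_x$ in two ways at $(0,s,0,s+t)$, we find $\rho(s)\rho(t)=\rho(0)\rho(s+t)$. So $\rho(t)=\rho(0)e^{pt}$ for some real $p$, that is, $F'(t)=\alpha e^{pt}/(1-\alpha+\alpha e^{pt})$. Integration shows that $\sigma$ is a weighted geometric or a weighted power mean, which is excluded.

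Thus \eqref{E:bisym} fails, and by analyticity it fails on a nonempty open subset of $[0,1]^4$. Let $(g_i)$ be the $n$th subdivision of $(0,\id)$ in $\mathcal D$. The numbers $g_i(1)$ increase strictly from $0$ to $1$, with gaps at most $\kappa(1)^n$. Hence the values at $1$ of the members of $\mathcal D$ are dense in $[0,1]$, and there are $h_1,\dots,h_4\in\mathcal D$ for which $(h_1*h_2)*(h_3*h_4)$ and $(h_1*h_3)*(h_2*h_4)$ differ at $1$. Name these two functions $a,b$ so that $a(1)<b(1)$. By \eqref{E:der}, $a'(0)=b'(0)$.

For large $n$ there is an $i$ with $a(1)<g_i(1)<g_{i+1}(1)<b(1)$. Again by \eqref{E:der}, we have $g_i'(0)<g_{i+1}'(0)$. Consequently $g_i'(0)<a'(0)$ or $b'(0)<g_{i+1}'(0)$. So one of the functions $g_i-a$, $b-g_{i+1}$ is negative immediately to the right of $0$ and positive at $1$. It has a zero $u\in]0,1[$.
\end{proof}

In the next proof, the use of the equation $A\s X=B$ for power means is taken from \cite{M20}. The last step, from boundedness to continuity, is in the tradition of the Bernstein--Doetsch theorem; compare \cite{Now}.

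\begin{proof}[Proof of Theorem \ref{T:cont}]
We claim that there are $r,R>0$ such that
\begin{equation}\label{E:bdd}
d(A,B)\le r\quad\Longrightarrow\quad d(\phi(A),\phi(B))\le R.
\end{equation}

Assume first that $\sigma$ is a weighted power mean. The range of $F$ is then an open half-line $\Omega$ containing $0$. Choose $r$ with $[-r,r]\subset\Omega$. If $d(A,B)\le r$, then functional calculus provides $X,Y\in\App$ with $B=A\s X$ and $A=B\s Y$. Applying $\phi$ and \eqref{E:spec}, we see that $s(\phi(A),\phi(B))$ lies in the bounded set $\Omega\cap(-\Omega)$. This gives \eqref{E:bdd}.

Assume now that $\sigma$ is not a weighted power mean, and take $g,h,u$ from Lemma \ref{L:cross}. For every $A\in\App$ we have
\[
A\sg g(e^uA)=e^{g(u)}A=A\sg h(e^uA),
\]
and so $\phi(A)\sg g\phi(e^uA)=\phi(A)\sg h\phi(e^uA)$. By \eqref{E:spec}, the function $h-g$ vanishes on $s(\phi(A),\phi(e^uA))$. Therefore
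\[
\delta(A):=d(\phi(A),\phi(e^uA))\in Z:=\{|x|:g(x)=h(x)\}.
\]
As $h-g$ is analytic and not identically zero, all points of $Z$ are isolated.

We show that $\delta$ is constant. Let $A,B\in\App$ and let $(A_i)$ be the $n$th subdivision of $(A,B)$. Then $(\phi(A_i))$ and $(\phi(e^uA_i))$ are the $n$th subdivisions of $(\phi(A),\phi(B))$ and $(\phi(e^uA),\phi(e^uB))$. By \eqref{E:mesh}, applied in $\Bpp$, the right side of
\[
|\delta(A_i)-\delta(A_{i+1})|\le d(\phi(A_i),\phi(A_{i+1}))+d(\phi(e^uA_i),\phi(e^uA_{i+1}))
\]
tends to $0$ uniformly in $i$ as $n\to\infty$. Since $\delta(A)$ is isolated in $Z$, for large $n$ we get $\delta(A_i)=\delta(A)$ by induction on $i$. Hence $\delta(B)=\delta(A)$. Denote this constant by $\delta_0$.

The positive numbers $v=F^{\circ n}(u)$ tend to $0$ as $n\to\infty$. For each of them $e^vA=A\sg{F^{\circ n}}(e^uA)$, so \eqref{E:spec} and the inequality $|F(x)|\le|x|$ yield
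\begin{equation}\label{E:v}
d(\phi(A),\phi(e^vA))\le\delta_0,\quad A\in\App.
\end{equation}
Since $\sigma$ is nongeometric, $F'$ is not constant and cannot have arbitrarily small periods. Fix one of these numbers $v$ which is not a period of $F'$. The function $G(x)=F(x+v)-F(x)$ is then smooth and nonconstant, so it has a continuous right inverse on some interval $[c-r,c+r]$, $r>0$.

Let $s(A,B)\subset[c-r,c+r]$. There is an $X\in\A_s$ with $G(X)=\log(A^{-1/2}BA^{-1/2})$. The elements
\[
V=A^{1/2}e^{-F(X)}A^{1/2},\qquad W=A^{1/2}e^{X-F(X)}A^{1/2}
\]
satisfy $V\s W=A$ and $V\s(e^vW)=B$. By \eqref{E:nonexp} and \eqref{E:v} we conclude that
\[
d(\phi(A),\phi(B))\le d(\phi(W),\phi(e^vW))\le\delta_0.
\]
If now $A,B$ are any elements with $d(A,B)\le r$, this estimate applies to the pairs $(e^{-c}A,A)$ and $(e^{-c}A,B)$. Hence $d(\phi(A),\phi(B))\le2\delta_0$, and \eqref{E:bdd} is proved.

Finally, for each $n$ choose $r_n>0$ with $[-r_n,r_n]\subset F^{\circ n}([-r,r])$. If $d(A,B)\le r_n$, then $B=A\sg{F^{\circ n}}C$ for some $C$ with $d(A,C)\le r$. So $\phi(B)$ is the neighbor of $\phi(A)$ in the $n$th subdivision of $(\phi(A),\phi(C))$. By \eqref{E:bdd} and \eqref{E:mesh}, $d(\phi(A),\phi(B))\le\kappa(R)^nR$. Thus $\phi$ is uniformly continuous with respect to $d$.
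\end{proof}

To determine the preservers we linearize them. By Koenigs' theorem \cite[Theorem 8.2]{Mil}, since $f(1)=1$ and $0<f'(1)=\alpha<1$, there is a real analytic function $k$ near $1$ with
\[
k(1)=0,\qquad k'(1)=1,\qquad k\circ f=\alpha k.
\]
We attach to $\sigma$ the number $p=1+k''(1)$. Put $\ell_p(t)=(t^p-1)/p$ for $p\ne0$, and $\ell_0=\log$. For the mean \eqref{E:power} we can take $k=\ell_p$, so the notation is consistent. For $A\in\App$ and $Y,Z\in\A_s$, and likewise in $\B$, set
\[
\Gamma_A(Y,Z)=\frac{1-p}2\,(YA^{-1}Z+ZA^{-1}Y).
\]
Koenigs functions of operator means, and the affine connections given by $\Gamma$, were studied by P\'alfia \cite{Pal}. In geometric language, the next lemma says that preservers are affine maps for this connection.

If $\phi$ preserves $\sigma$ and $A\in\App$, then by the transfer property
\[
\phi_A(B)=\phi(A)^{-1/2}\phi(A^{1/2}BA^{1/2})\phi(A)^{-1/2}
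\]
defines a preserver of $\sigma$ which is unital, i.e., sends $I$ to $I$.

\begin{lemma}\label{L:lin}
Let $\phi:\App\to\Bpp$ be a unital map preserving $\sigma$. Then $\phi$ is real analytic and
\begin{equation}\label{E:aff}
\phi''(A)(Y,Z)=\Gamma_{\phi(A)}(\phi'(A)Y,\phi'(A)Z)-\phi'(A)\Gamma_A(Y,Z)
\end{equation}
for $A\in\App$, $Y,Z\in\A_s$. Let $L:\A\to\B$ be the complex linear extension of $\phi'(I)$. Then $k(\phi(A))=L(k(A))$ for $A$ near $I$, and
\begin{equation}\label{E:form}
\ell_p(\phi(A))=L(\ell_p(A)),\quad A\in\App.
\end{equation}
If $p\ne0$, then $L$ is positive, $L(I)\le I$, and $\phi(A)^p=L(A^p)+I-L(I)$.
\end{lemma}

\begin{proof}
By Theorem \ref{T:cont}, the map $\Lambda(X)=k(\phi(k^{-1}(X)))$ is defined and continuous near $0$ in $\A_s$. In both algebras consider the operation
\[
X\diamond Y=k\bigl(k^{-1}(X)\s k^{-1}(Y)\bigr),
\]
which is real analytic near $(0,0)$. As $0\diamond Y=\alpha Y$ and $X\diamond X=X$, its derivative at $(0,0)$ is $(X,Y)\mapsto(1-\alpha)X+\alpha Y$. On a small open ball $U$ about $0$ we have $\Lambda(X\diamond Y)=\Lambda(X)\diamond\Lambda(Y)$, and in particular $\Lambda(\alpha Y)=\alpha\Lambda(Y)$.

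For $X,Y\in U$, the elements $Z_n=\alpha^{-n}((\alpha^nX)\diamond(\alpha^nY))$ converge to $(1-\alpha)X+\alpha Y\in U$. For large $n$ we thus have
\[
\Lambda(Z_n)=\alpha^{-n}\Lambda(\alpha^nZ_n)=\alpha^{-n}\bigl((\alpha^n\Lambda(X))\diamond(\alpha^n\Lambda(Y))\bigr).
\]
In the limit, $\Lambda((1-\alpha)X+\alpha Y)=(1-\alpha)\Lambda(X)+\alpha\Lambda(Y)$. Being continuous, $\Lambda$ is affine on $U$. Since $\Lambda(0)=0$, it is the restriction of a bounded linear map $L$. Hence $\phi=k^{-1}\circ L\circ k$ near $I$. This shows that $\phi$ is analytic near $I$ and
\[
\phi(I+X)=I+L(X)+\frac{1-p}2\bigl(L(X)^2-L(X^2)\bigr)+O(\|X\|^3).
\]
So $L=\phi'(I)$, and polarization gives \eqref{E:aff} at $A=I$. Applying what we have proved to $\phi_A$, and using
\[
\phi(A+X)=\phi(A)^{1/2}\phi_A(I+A^{-1/2}XA^{-1/2})\phi(A)^{1/2},
\]
we obtain analyticity and \eqref{E:aff} at every $A$.

By \eqref{E:aff} and the chain rule, if a curve $\gamma$ in $\App$ solves the equation $\gamma''=(1-p)\gamma'\gamma^{-1}\gamma'$, then so does $\phi\circ\gamma$. Differentiation shows that the unique local solution with $\gamma(0)=I$, $\gamma'(0)=X$ is $\gamma(t)=\ell_p^{-1}(tX)$. Therefore $\ell_p(\phi(\gamma(t)))=tL(X)$ for small $t$. If $X=\ell_p(A)$ with $A\in\App$, both sides are analytic on an open interval containing $[0,1]$, and $t=1$ gives \eqref{E:form}.

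For $p\ne0$, \eqref{E:form} reads $\phi(A)^p=L(A^p)+I-L(I)$. Thus $tL(B)+I-L(I)\ge0$ for all $t>0$ and $B\in\App$. Letting $t\to\infty$ and $t\to0$, we see that $L$ is positive and $L(I)\le I$.
\end{proof}

The second paragraph of the next proof is a classical type of argument on maps preserving $n$th powers; compare \cite{Her}.

\begin{proof}[Proof of Theorem \ref{T:gen}]
Let $\phi$ have the stated form. Then $D^{-1}\phi(\cdot)D^{-1}$ is the direct sum of three maps into orthogonal corners of $\B$. Each of them preserves $\sigma$, because inversion preserves $\sigma$ when $\sigma=\sigma^*$. So $\phi$ preserves $\sigma$.

Conversely, let $\phi$ preserve $\sigma$. Taking $D=\phi(I)^{1/2}$ and passing to $\phi_I$, we may assume that $\phi$ is unital. By Lemma \ref{L:lin}, the analytic function $\theta=k\circ\ell_p^{-1}$ satisfies $\theta(L(X))=L(\theta(X))$ for small $X\in\A_s$. If $\theta$ were the identity, then $f=\ell_p^{-1}\circ(\alpha\ell_p)$ would hold near $1$, hence everywhere, and $\sigma$ would be a weighted geometric or power mean. So $\theta(x)=x+cx^n+\cdots$ with $c\ne0$ and $n\ge2$. Comparing the terms of degree $n$, we get
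\begin{equation}\label{E:n}
L(X^n)=L(X)^n,\quad X\in\A_s.
\end{equation}

The self-adjoint element $E=L(I)$ satisfies $E^n=E$. Its spectrum lies in $\{1,-1,0\}$ and can contain $-1$ only if $n$ is odd. Let $P_1,P_{-1},P_0$ be the corresponding spectral projections. Take $X\in\A_s$, put $Y=L(X)$, and apply \eqref{E:n} to $I+tX$. The coefficients of $t$ give
\[
nY=\sum_{j=0}^{n-1}E^jYE^{n-1-j}.
\]
For $\lambda,\mu\in\{1,-1,0\}$, the sum $\sum_j\lambda^j\mu^{n-1-j}$ can equal $n$ only if $\lambda=\mu\ne0$. Hence $Y=P_1YP_1+P_{-1}YP_{-1}$. In particular $Y$ commutes with $E$, and the coefficients of $t^2$ give $L(X^2)=E^{n-2}Y^2$. It follows that $J_1=P_1L(\cdot)$ and $J_2=-P_{-1}L(\cdot)$ are Jordan *-homomorphisms, with $J_1(I)=P_1$, $J_2(I)=P_{-1}$ and $L=J_1-J_2$.

If $p\ne0$, then $L$ is positive, so $J_2=0$. Lemma \ref{L:lin} gives $\phi(A)^p=J_1(A^p)+P_0$, that is, $\phi(A)=J_1(A)+P_0$. If $p=0$, then
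\[
\phi(A)=\exp\bigl(J_1(\log A)-J_2(\log A)\bigr)=J_1(A)+J_2(A^{-1})+P_0.
\]
If here $P_{-1}\ne0$, multiply the equality $\phi(f(t)I)=f(\phi(tI))$ by $P_{-1}$. We obtain $1/f(t)=f(1/t)$ for all $t>0$, which means $\sigma=\sigma^*$.
\end{proof}

For power means we have $k=\ell_p$, and the preceding argument gives no restriction on $L$. Instead we use the familiar principle that affine maps respect curvature.

\begin{lemma}\label{L:curv}
In the situation of Lemma \ref{L:lin}, assume $0<|p|<1$. Then
\begin{equation}\label{E:triple}
L([[X,Y],Z])=[[L(X),L(Y)],L(Z)],\quad X,Y,Z\in\A.
\end{equation}
If moreover $\B=\mathbb C$, then $L$ vanishes on $\Com(\A)$.
\end{lemma}

\begin{proof}
It suffices to consider $X,Y,Z\in\A_s$. Denote their images under $L$ by $x,y,z$. Put $c=(1-p)/2$ and $\Gamma=\Gamma_I$, and let $\dot\Gamma_X(Y,Z)=-c(YXZ+ZXY)$ be the derivative of $\Gamma_A(Y,Z)$ at $A=I$ in the direction $X$. Differentiate \eqref{E:aff} at $I$ in this direction and use \eqref{E:aff} again on the second derivatives. The result is
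\begin{align*}
\phi'''(I)(X,Y,Z)={}&\dot\Gamma_x(y,z)+\Gamma(y,\Gamma(x,z))-L\bigl(\dot\Gamma_X(Y,Z)-\Gamma(X,\Gamma(Y,Z))\bigr)\\
&+\Gamma(\phi''(I)(X,Y),z)-\Gamma(y,L\Gamma(X,Z))-\Gamma(x,L\Gamma(Y,Z)).
\end{align*}
The left side and the second line are symmetric in $X,Y$. Interchanging $X,Y$ and subtracting, we get $R(x,y,z)=L(R(X,Y,Z))$, where
\begin{align*}
R(X,Y,Z)&=\dot\Gamma_X(Y,Z)-\dot\Gamma_Y(X,Z)+\Gamma(Y,\Gamma(X,Z))-\Gamma(X,\Gamma(Y,Z))\\
&=(c-c^2)[[X,Y],Z].
\end{align*}
As $c-c^2=(1-p^2)/4\ne0$, this proves \eqref{E:triple}.

Let $\B=\mathbb C$, and consider the self-adjoint element $T=[[X,Y],Z]$. Applying \eqref{E:triple} to $\phi_A$, we find $\phi'(A)(A^{1/2}TA^{1/2})=0$ for every $A\in\App$. In particular, $L(T)=0$ and $\phi'(I+tT)(T+tT^2)=0$ for small $t$. Differentiation at $t=0$ and \eqref{E:aff} give
\[
0=\phi''(I)(T,T)+L(T^2)=pL(T^2).
\]
Let $\pi$ be the GNS representation of the positive functional $L$, with cyclic vector $\xi$. We have shown that $\pi(T)\xi=0$. So, with $S=[X,Y]$, linearity gives $\pi([S,W])\xi=0$ for all $W\in\A$. From $[S,X]W=[S,XW]-X[S,W]$ we infer $\pi([S,X])\pi(W)\xi=0$, and hence $\pi([S,X])=0$. By \eqref{E:KS}, $\pi(S)=0$. Thus $\pi$, and with it $L$, vanishes on $\Com(\A)$.
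\end{proof}

\begin{lemma}\label{L:irr}
Let $H$ be a Hilbert space with $\dim H>1$, and let $L:\A\to B(H)$ be a positive linear map satisfying $L(I)\le I$ and \eqref{E:triple}. If only scalars commute with $L(\A)$, then $L$ is a unital Jordan *-homomorphism.
\end{lemma}

\begin{proof}
The normal extension of $L$ to $\A^{**}$ is positive, and it satisfies \eqref{E:triple} because both sides are weak* continuous in each variable. So we may assume that $\A$ is a von Neumann algebra.

Take a projection $P\in\A$ and put $a=L(P)$, $b=a-a^2$. Note that $0\le a\le I$. Every self-adjoint element of $\A$ is the sum of a self-adjoint element commuting with $P$ and a self-adjoint element $Y$ which is off-diagonal, meaning that $PYP=(I-P)Y(I-P)=0$. The image of an element of the first kind commutes with $a$, by \eqref{E:triple} and \eqref{E:KS}.

For off-diagonal $Y$ we have $[P,[P,Y]]=Y$, so $y=L(Y)$ satisfies $[a,[a,y]]=y$. For $v=y+[a,y]$ this means $av=v(a+I)$. By polynomial approximation, $g(a)v=vg(a+I)$ for every continuous function $g$. Choosing $g(t)=\max\{t(1-t),0\}$ we get $bv=0$, and choosing $g(t)=\max\{(t-1)(2-t),0\}$ we get $vb=0$. Since $y=(v+v^*)/2$, it follows that $by=yb=0$.

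Therefore $b$ commutes with $L(\A)$ and is a scalar. If $b\ne0$, then $L$ annihilates all off-diagonal elements, and so $a$ itself is a scalar. We have proved the following alternative for every projection $P$: either $L(P)$ is a projection, or $L(P)=\lambda I$ with $0<\lambda<1$ and $L$ annihilates the elements off-diagonal with respect to $P$.

Suppose that the second case occurs for some $P$. If $Q$ is a subprojection of $P$ or of $I-P$, then $\|L(Q)\|\le\max\{\lambda,1-\lambda\}<1$. The alternative, applied to $Q$, shows that $L(Q)$ is a scalar. So $L$ is scalar valued on $P\A P$ and on $(I-P)\A(I-P)$, and hence on $\A$. This contradicts our assumptions, as $\dim H>1$.

Thus $L$ sends projections to projections. By additivity it preserves their orthogonality, and the spectral theorem gives $L(X^2)=L(X)^2$ for $X\in\A_s$. Finally, $L(I)$ is a nonzero projection commuting with $L(\A)$, so $L(I)=I$.
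\end{proof}

\begin{proof}[Proof of Theorem \ref{T:pow}]
Let $\phi$ preserve $\ka{p,\alpha}$. We may again assume that $\phi$ is unital. Lemma \ref{L:lin} gives the required formula, with $L$ positive and $L(I)\le I$. In particular, $\phi$ takes its values in the $C^*$-algebra $\mathcal C$ generated by $I$ and $L(\A)$. Let $|p|<1$ and let $\pi$ be an irreducible representation of $\mathcal C$. Then $\pi\circ\phi$ is a unital preserver of $\ka{p,\alpha}$ whose derivative at $I$ is $\pi\circ L$. Conditions (i) and (ii) follow from Lemmas \ref{L:curv} and \ref{L:irr}.

Conversely, let $L$ be as in the theorem. If $A^p\ge\epsilon I$ with $0<\epsilon\le1$, then $L(A^p)+I-L(I)\ge\epsilon I$. So $\psi(A)=(L(A^p)+I-L(I))^{1/p}$ defines a map into $\mathcal C^{++}$, and we have to show that it preserves $\ka{p,\alpha}$. Consider
\[
\Delta=(A\ka{p,\alpha}B)^p-(1-\alpha)A^p-\alpha B^p.
\]
If $p=\pm1$, then $\Delta=0$ in every algebra and the assertion is immediate. If $|p|<1$, it is enough to check that $\pi\circ\psi$ preserves the mean for each irreducible representation $\pi$ of $\mathcal C$. In case (i), $\pi\circ\psi$ is the restriction of the unital Jordan *-homomorphism $\pi\circ L$. In case (ii), the required equality reduces to $\pi(L(\Delta))=0$. This holds because $\Delta$ has image $0$ in the commutative algebra $\A/\Com(\A)$.
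\end{proof}

\begin{proof}[Proof of Theorem \ref{T:bij}]
The maps of the stated form preserve $\sigma$, as in the proof of Theorem \ref{T:gen}. For the converse, let $\phi$ be a bijective preserver, which we may assume to be unital. Observe that a linear map which sends $\App$ bijectively onto $\Bpp$ is bijective, since every self-adjoint element is a difference of positive definite ones.

If $\sigma$ is a weighted power mean, Theorem \ref{T:pow} gives $\phi(A)^p\ge I-L(I)\ge0$ for all $A$. Surjectivity forces $L(I)=I$. Hence $L(A^p)=\phi(A)^p$, and $L$ maps $\App$ bijectively onto $\Bpp$. So $L$ is a unital linear bijection which is positive together with its inverse. By Kadison's theorem it is a Jordan *-isomorphism, and $\phi(A)=L(A)$.

Otherwise Theorem \ref{T:gen} applies. Since $2I$ is a value of $\phi$, we have $J_1(I)+J_2(I)=I$. The projection $P=J_1(I)$ commutes with all values of $\phi$, so it is central. Now $\phi$ is the unital Jordan *-homomorphism $J=J_1+J_2$ followed by the involution $B\mapsto PB+(I-P)B^{-1}$ of $\Bpp$. Hence $J$ maps $\App$ bijectively onto $\Bpp$ and is a Jordan *-isomorphism.
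\end{proof}

\begin{proof}[Proof of Theorem \ref{T:mix}]
For any state $\omega$ of $\B$, the scalar function $A\mapsto\omega(\phi(A)^q)^{1/p}$ preserves $\ka p$. By Theorem \ref{T:pow}, its value depends only on the image of $A$ in $\A/\Com(\A)$. States separate points, so the same is true of $\phi(A)$.

If $\phi$ is injective, it follows that $\Com(\A)=\{0\}$. Then $\ka p=\cm p$ on $\App$, and $A\mapsto\phi(A^{1/p})^q$ preserves the arithmetic mean. If $\phi$ is bijective, Theorem \ref{T:bij} yields a Jordan *-isomorphism from $\A$ onto $\B$. It preserves $[[X,Y],X]=2XYX-(X^2Y+YX^2)$, so $\B$ is commutative by \eqref{E:KS}.
\end{proof}

In the last proof we recognize invertibility by means of the sets $\mathfrak I(A)$ used by Moln\'ar in \cite{M11,M20}.

\begin{proof}[Proof of Theorem \ref{T:semi}]
Let $\sigma=\ka{p,\alpha}$. For $A,C\in\Ap$ write $A\to C$ if $C=A\s X$ for some $X\in\Ap$. Let $\mathfrak I(A)$ be the set of elements which can be reached from $A$ by finitely many arrows. We saw in the proof of Theorem \ref{T:cont} that $A\to C$ whenever $A,C\in\App$ and $d(A,C)\le r$. As $\App$ is connected, $\App\subset\mathfrak I(A)$ for every $A\in\App$.

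Let $p>0$. If $A$ is invertible, then so is $A\s X\ge(1-\alpha)^{1/p}A$, whence $\mathfrak I(A)=\App$. For arbitrary $A\in\Ap$, the element $A\s I=((1-\alpha)A^p+\alpha I)^{1/p}$ is invertible. Therefore
\begin{equation}\label{E:inv1}
\App=\bigcap_{A\in\Ap}\mathfrak I(A).
\end{equation}

Let $p<0$. Now $f$ is a homeomorphism of $[0,\infty[$ onto $[0,c[$, where $c=(1-\alpha)^{1/p}$. By \eqref{E:KA},
\begin{equation}\label{E:arrow}
B\to A\iff A<cB\qquad(B\in\App,\ A\in\Ap).
\end{equation}
Hence $\mathfrak I(B)=\Ap$ for invertible $B$. Suppose that $A$ is not invertible and $A\s X$ exists. For $t>\|X\|$ we have $A\s X\le A\s(tI)$, and the latter element equals $g(A)$ for a continuous function $g$ with $g(0)=0$. So $A\s X$ is not invertible. Therefore
\begin{equation}\label{E:inv2}
\App=\{A\in\Ap:\mathfrak I(A)=\Ap\}.
\end{equation}

We can now prove (i). A map $A\mapsto DJ(A)D$ preserves $\le$ and $<$ in both directions and preserves $\sigma$ on $\App$. It is thus an isomorphism, by the definition of $\sigma$ on $\Ap$. Conversely, let $\phi$ be an isomorphism. By \eqref{E:inv1} or \eqref{E:inv2}, it maps $\App$ onto $\Bpp$. Since $\sigma\ne\sigma^*$, Theorem \ref{T:bij} shows that it agrees on $\App$ with some $DJ(\cdot)D$. Composing with the inverse of that map, we may assume that $\B=\A$ and that $\phi$ fixes each element of $\App$. Let $A\in\Ap$. If $p>0$, then $\phi(A)\s I=\phi(A\s I)=A\s I$, which gives $\phi(A)=A$. If $p<0$, then by \eqref{E:arrow} the elements $A$ and $\phi(A)$ have the same strict upper bounds, and again $\phi(A)=A$.

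The map $A\mapsto A^{|p|}$ is an isomorphism from $(\Ap,\cm p)$ to $(\Ap,\ka{\operatorname{sgn}p})$, so (ii) follows from (i). For the same reason, \eqref{E:inv1} or \eqref{E:inv2}, according to the sign of $p$, is valid also for $\cm p$. An isomorphism as in (iii) therefore maps $\App$ onto $\Bpp$, and Theorem \ref{T:mix} applies.
\end{proof}

Two questions are left open here. The first is to describe the isomorphisms of the positive semidefinite cones of $C^*$-algebras for means other than the weighted power means. The second is to decide, for an arbitrary pair $\sigma,\tau$ of Kubo-Ando means, when $(\App,\sigma)$ and $(\Bpp,\tau)$ are isomorphic.

\end{document}
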